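\documentclass[aps,reprint,prx]{revtex4-2}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\hg}{\hat g}

\begin{document}

\title{\textbf{Limit laws for covariant Lyapunov vectors at critical transitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covariant Lyapunov vectors (CLVs) have been proposed as precursors of critical transitions on the basis of heuristic arguments and simulations. We determine the fast and slow CLV subspaces through fold and transcritical transitions, for any number of fast and slow variables, as the time-scale ratio $\ep$ tends to zero. We prove that
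(i) in the {\it slow regime}, the two subspaces are fixed by the local Jacobian up to $O(\ep)$;
(ii) in the {\it transition regime}, they follow explicit Airy or parabolic-cylinder profiles, and the fast profile depends on the slow velocity at the point where the jump will land; and
(iii) in the {\it critical regime}, the angle between them is of order $\ep$, with an explicit constant.
At a fold, the fast subspace makes a half turn if the jump reverses the slow drift across the fold. Otherwise it moves by only $O(\ep^{1/3})$, and the precursor based on the decoupling of growth rates misses the event at any fixed threshold. Complex eigenvalues are neither necessary nor sufficient for the turn, which cannot be inferred from the approach to the fold. Finally, we give a precursor that uses only the present state. For the class of trajectories considered, it has precision and recall equal to one and yields the time to the event with vanishing relative error.
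\end{abstract}

\maketitle

\section{Introduction}

Many extreme events and critical transitions are modelled by fast-slow systems, in which the state drifts along an attracting manifold until that manifold loses stability \cite{Scheffer,Kuehn,Farazmand}. The classical warning sign is critical slowing down. Recent work refines it with multivariate estimates of the leading eigenvalues \cite{Hobden} and with finite-time instabilities of the tangent dynamics \cite{Katsidoniotaki}.

Covariant Lyapunov vectors (CLVs) \cite{Oseledets,Ginelli} provide another family of indicators. Their alignment before transitions was observed in \cite{Beims,Sharafi} and studied from data in \cite{Viennet}. Sharafi, Timme and Hallerberg \cite{Sharafi} pointed out that computing CLVs requires the future trajectory, and proposed an approximation that avoids the far future. The closest work to ours is that of Consonni and Magri \cite{CM}. They describe a cascade of slow, transition and critical regimes by means of an adiabatic argument, and they attribute the rotation of the fast CLV to complex eigenvalues. They also propose two precursors, which reach precision and recall at or near one in their simulations.

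The trajectory near a fold or a transcritical point is well understood \cite{MR,Haberman,KSfold,KStrans}, and so are return maps of relaxation oscillations \cite{SW,GWY,HsuRuan}. Across a whole jump, slow perturbations obey a condition of saltation type \cite{diBernardo}. For oscillators, this is the jump condition on the phase response found by Izhikevich \cite{Izhikevich} (see also \cite{Varkonyi,Monga}). Airy formulas for the sensitivity of the exit from a planar fold appear in \cite{Bergeot}, for a slow equation that does not involve the fast variable. These results do not give the CLVs in the short interval before the jump, where the adiabatic argument fails and where the warning is issued.

This paper determines the CLV subspaces in that interval and proves the cascade with sharp constants. The result shows that part of the mechanism proposed in \cite{CM} is not universal, and identifies what replaces it. Section~\ref{sec:background} fixes the setting. Section~\ref{sec:adjoint} introduces the adjoint equation, and Section~\ref{sec:roadmap} outlines the argument. Sections~\ref{sec:trajectory} and~\ref{sec:tangent} analyse the trajectory and its tangent space. Section~\ref{sec:route} contains the main theorem, its consequences for precursors, and analytical examples. Section~\ref{sec:conclusions} states the conclusions and limitations.

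\section{Background}\label{sec:background}

We study the $C^\infty$ system
\begin{equation}\label{eq:system}
\dot x=f(x,y,\ep),\qquad \dot y=\ep g(x,y,\ep),
\end{equation}
with $x\in\mathbb R^m$ and $y\in\mathbb R^n$. The dot refers to the fast time $t$, and $\tau=\ep t$ is the slow time. We write $z=(x,y)$ and $F=(f,\ep g)$. The Jacobian of $F$ is $J$, and the tangent propagator is $\Phi(t,t')$. A point of the critical manifold $f(z,0)=0$ is {\it attracting} if all eigenvalues of $f_x$ have negative real part. Norms are Euclidean, $C$ and $c$ are positive constants, and $o(1)$ refers to $\ep\to0$.

\subsection{CLV Subspaces and Precursors}

The {\it fast subspace} $E^f$ is spanned by the CLVs of the $m$ smallest Lyapunov exponents. The {\it slow subspace} $E^s$ is spanned by the other $n$. Let $E_0=\mathbb R^m\times\{0\}$, which is the fast eigenspace of \cite{CM}. We monitor three quantities:
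\begin{itemize}
\item the smallest principal angle $\theta$ between $E^f$ and $E^s$;
\item the {\it tilt} $\psi$, which is the largest principal angle between $E^f$ and $E_0$;
\item the {\it decoupling} $\Delta=\tr(\Pi J)-\tr f_x$, where $\Pi$ is the orthogonal projector onto $E^f$.
\end{itemize}
The term $\tr(\Pi J)$ is the growth rate of volumes in $E^f$, and $|\Delta|\le C\psi$. For $m=1$, $\Delta$ is the fast instantaneous covariant Lyapunov exponent (ICLE) minus $f_x$. In that case $f_x$ is within $O(\ep^{1/2})$ of an eigenvalue of $J$, as one sees by rescaling $y$ by $\ep^{1/2}$.

Following \cite{CM}, Precursor~1 raises an alarm when $\theta$ falls below a threshold, and Precursor~2 when $|\Delta|$ exceeds one. For $m>1$, this is the subspace version of their comparison of ICLEs with eigenvalues. Thresholds on $\Delta$ are in units of fast time.

\subsection{Regular Transitions}

We use the reduction theorem for centre manifolds and their stable fibres \cite{Fenichel,Jones,Shilnikov}. Suppose that $f(z_*,0)=0$ at $z_*=(x_*,y_*)$, and that $f_x$ has there a simple zero eigenvalue and $m-1$ eigenvalues with negative real part. Then near $z_*$ there are $\ep$-dependent coordinates $(\xi,\eta,\zeta)\in\mathbb R\times\mathbb R^n\times\mathbb R^{m-1}$, of any prescribed finite smoothness, in which
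\begin{equation}\label{eq:nf}
\begin{gathered}
\dot\xi=h(\xi,\eta,\ep),\qquad \dot\eta=\ep\hg(\xi,\eta,\ep),\\
\dot\zeta=H(\xi,\eta,\zeta,\ep)\,\zeta .
\end{gathered}
\end{equation}
Here $H$ is uniformly contracting, $\eta=y+O(\ep)$ in $C^1$, and $\hg=g$ when $\zeta=0$ and $\ep=0$. Near a compact piece of the attracting critical manifold, the same form holds without $\xi$, with $\zeta\in\mathbb R^m$ and $H$ Hurwitz.

If $h_{\xi\xi}\neq0$ at $z_*$, a rescaling of $\xi$ and an $\eta$-dependent shift give
\begin{equation}\label{eq:h}
h=a(\xi,\eta)\xi^2+U(\eta)+\ep b(\xi,\eta,\ep),\quad a(0,y_*)=1 .
\end{equation}
At $z_*$ and $\ep=0$, the vectors $v=\partial x/\partial\xi$ and $w=\partial\xi/\partial x$ are right and left null vectors of $f_x$. They satisfy $wv=1$ and $wf_y=\nabla U(y_*)$. We put $g^-=g(z_*,0)$.

\begin{definition}\label{def:transition}
The point $z_*$ is a {\it regular transition} if \eqref{eq:h} and the following conditions hold.

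(a) $U=-\gamma^{k+2}(-\sigma)^k$, where $k=1$ ({\it fold}) or $k=2$ ({\it transcritical}) and $\gamma>0$. The smooth function $\sigma(\eta)$ vanishes at $y_*$, and the row vector $\ell=\nabla\sigma(y_*)$ satisfies $\ell g^-=1$.

(b) If $k=2$, then $\beta=b(0,y_*,0)/\gamma^2>1$.

(c) The orbit of $\dot x=f(x,y_*,0)$ that leaves $x_*$ along $\xi>0$ converges to an attracting point $(x_+,y_*)$.

(d) With $g^+=g(x_+,y_*,0)$, the number $\kappa=\ell g^+$ is not zero.
\end{definition}

Condition (a) says that the singular set is reached transversally, and (b) is the usual condition for a jump at a transcritical point \cite{KStrans}. The number $\kappa$ is the ratio of the slow drifts across the singular set after and before the jump. We define
\begin{equation}
j=g^+-g^-,\qquad \mu=\gamma\ep^{k/(k+2)},\qquad s=\mu\sigma/\ep .
\end{equation}
Thus $\ell j=\kappa-1$, and $s$ serves as the clock near $z_*$.

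A {\it regular passage} is a singular orbit on a slow-time interval $[\tau_-,\tau_+]$. It consists of a reduced orbit of attracting points that reaches a regular transition at $\tau=0$, the jump, and a reduced orbit of attracting points that starts at $(x_+,y_*)$. A {\it quiet passage} is a single compact reduced orbit of attracting points. Solutions on $[t_-,t_+]$ {\it follow} a passage if $\ep t_\pm\to\tau_\pm$ and $z(t_-)$ tends to its initial point.

Invariant families $E^f(t)$ and $E^s(t)$, of dimensions $m$ and $n$, are {\it admissible} if $E^f(t_+)$ is uniformly transversal to the tangent plane of the critical manifold, $E^s(t_-)$ is uniformly transversal to $E_0$, and $F\in E^s$. We work with admissible families, and show in Proposition~\ref{prop:clv} that the CLV subspaces are admissible.

\section{Adjoint Equation and Geometric Interpretation}\label{sec:adjoint}

An invariant family of $m$-planes is the kernel of an $n\times(m+n)$ solution of $\dot P=-PJ$. Because $F$ solves the tangent equation, $PF$ is constant. For the first two equations of \eqref{eq:nf}, we write the adjoint solution as $(\ep A,Q)$ and obtain
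\begin{gather}
\dot A=-Ah_\xi-Q\hg_\xi,\qquad \dot Q=-\ep Ah_\eta-\ep Q\hg_\eta,\label{eq:adj}\\
Ah+Q\hg=\mathbf c=\text{const}.\label{eq:cons}
\end{gather}
Wherever $h\ne0$, the conservation law closes the equation for $Q$:
\begin{equation}\label{eq:closed}
\dot Q=-\ep(\mathbf c-Q\hg)\,h_\eta/h-\ep Q\hg_\eta .
\end{equation}
The kernel is the line $\delta\eta=p\,\delta\xi$, with $p=-\ep Q^{-1}A$. Its slope, and the slope of an invariant hyperplane $\delta\xi=M\delta\eta$, satisfy
\begin{align}
\dot p&=-h_\xi p-(h_\eta p)p+\ep\hg_\xi+\ep\hg_\eta p,\label{eq:p}\\
\dot M&=h_\xi M+h_\eta-\ep(M\hg_\xi)M-\ep M\hg_\eta.\label{eq:M}
\end{align}
When $h_\xi<0$, $M$ is stable forward in time, whereas $p$ is stable backward in time. The slow subspace is therefore selected by the past, and the fast subspace by the future.

\section{Roadmap of the Theory}\label{sec:roadmap}

We first control the trajectory in an entry region, an inner region and an exit region around $z_*$. We then integrate the adjoint backward from the landing branch, where $\mathbf c\to g^+$. Equation~\eqref{eq:closed} carries this value through the exit region, so that it enters the inner solution at leading order. The slow subspace is integrated forward. Lastly, we join successive passages to identify the two families with the CLV subspaces.

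\section{Properties of the Trajectory}\label{sec:trajectory}

\subsection{Inner Solution}

Primes denote $d/ds$. Let $V=s$ if $k=1$, and $V=\beta-s^2$ if $k=2$. Let $\varphi$ be the solution of $\varphi''+V\varphi=0$ that decays as $s\to-\infty$. It is $\Ai(-s)$ for $k=1$, and the parabolic cylinder function of order $(\beta-1)/2$ and argument $-\sqrt2s$ for $k=2$. In both cases $\varphi'/\varphi\sim|s|^{k/2}$ as $s\to-\infty$ \cite{DLMF}. Let $\Omega$ be the first zero of $\varphi$. For $s<\Omega$, define
\begin{equation}\label{eq:profiles}
\begin{gathered}
X=-\frac{\varphi'}{\varphi},\qquad \rho=\frac{\varphi^2}{\varphi'(\Omega)^2},\qquad R=\rho X',\\
D=\kappa+(1-\kappa)R .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:inner}
The zero $\Omega$ exists, and $X'>0$ and $X''>0$. Moreover,
\begin{equation}\label{eq:ident}
X'=X^2+V,\qquad \rho'=-2X\rho,\qquad R'=V'\rho,
\end{equation}
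with $R(-\infty)=0$ and $R(\Omega)=1$. The function $X$ is the only solution of its Riccati equation with $-2\le X/|s|^{k/2}\le-1/2$ near $-\infty$. The function $X'$ is the only polynomially bounded solution of $u'=2Xu+V'$ near $-\infty$.
\end{proposition}

\begin{proof}
Equations \eqref{eq:ident} follow by differentiation. The end values follow from $R=(\varphi'^2+V\varphi^2)/\varphi'(\Omega)^2$.

Consider $u'=qu+e$, where $q\le-1$ near $-\infty$ and $e$ is polynomially bounded. Its only polynomially bounded solution is $\int_{-\infty}^s\exp(\int_{s'}^sq)\,e(s')\,ds'$, which is positive if $e>0$. This proves both uniqueness claims, because the difference of two Riccati solutions satisfies $u'=(X_1+X_2)u$. It also gives $X'>0$ for $k=1$.

For $k=2$, the function $Z=X-s$ solves $Z'=(X+s)Z+\beta-1$, so $Z>0$. Then $Z'\ge Z^2$ for $s\ge0$, and $X$ blows up at a finite $\Omega$. The function $u=X'-1$ solves $u'=2Xu+2Z$, so $X'>1$. In both cases $u=X''$ solves $u'=2Xu+2X'^2+V''$, whose forcing is positive.
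\end{proof}

For a fold, $\Omega\approx2.338$, and $R$ increases strictly from $0$ to $1$.

\subsection{Attracting Segments}

\begin{proposition}\label{prop:slow}
Consider solutions that start in a small fixed neighbourhood of a compact reduced orbit of attracting points. While they follow it, $|\zeta(t)|\le Ce^{-c(t-t')}|\zeta(t')|$ for $t\ge t'$, and
\begin{align}
\Phi(t,t')&=G(t)Y(t,t')N(t')+O(e^{-c(t-t')}),\label{eq:prop}\\
N(t)\Phi(t,t')&=Y(t,t')N(t').\label{eq:propN}
\end{align}
Here $Y$ and $Y^{-1}$ are bounded, $N=(0,I)+O(\ep)$, and $NG=I$. The columns of $G$ are those of $(-f_x^{-1}f_y;I)$, up to $O(\ep+|\zeta|)$.
\end{proposition}

\begin{proof}
Use \eqref{eq:nf} without $\xi$, and put $N=\partial\eta/\partial z$ and $G=\partial z/\partial\eta$. The propagator $Y$ of $\delta\dot\eta=\ep\hg_\eta\delta\eta$ and its inverse are bounded over bounded slow times. Small perturbations of a slowly varying, uniformly Hurwitz matrix generate exponentially decaying propagators \cite{Coppel}. Hence $\zeta$ decays exponentially. So does $\delta\zeta$, because $\delta\eta$ forces it only through a term $O(|\zeta|)$.
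\end{proof}

\subsection{Entry, Inner and Exit Regions}

Fix a neighbourhood of $z_*$ in which $0.9\le a\le1.1$ and $1/2\le\nabla\sigma\,\hg\le2$. Take small constants $\delta\ll\delta_0$ and large constants $L$ and $K$, and define $s_K$ by $X(s_K)=K$. Let $t_0$, $t_L$ and $t_K$ be the times at which $\sigma=-\delta$, $s=-L$ and $s=s_K$. The {\it event time} $t_e$ is the time at which $\xi=\delta_0$. A different choice of $\delta_0$ shifts it by $O(1)$ only. The constants $C$ below do not depend on $L$ or $K$, and $\ep\to0$ is always the first limit taken. For $\sigma<0$, put
\[
r=(-U)^{1/2},\qquad W=r/|\sigma| .
\]

\begin{proposition}\label{prop:traj}
Along a regular passage, the following hold.

(a) On $[t_0,t_L]$, we have $-2r\le\xi\le-r/2$, $h_\xi\le-r/2$ and $|h_\eta|\le CrW$. Also $r\ge\mu$, $W\le\mu^2/\ep$, $W$ is nondecreasing, and $\int\ep W\,dt\le C$.

(b) Uniformly on compact subsets of $s<\Omega$, we have $\xi/\mu\to X$, $h/\mu^2\to X'$ and $\mu(t_e-t)\to\Omega-s$.

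(c) On $[t_K,t_e]$, we have $\xi\ge K\mu/2$, $h\ge\xi^2/2$ and
\begin{equation}\label{eq:exit}
\int_{t_K}^{t_e}\ep\left(\frac{|h_\eta|}{h}+1\right)dt\le CK^{-3}+o(1).
\end{equation}

(d) On $[t_0,t_e]$, $\zeta=O(e^{-c_1/\ep})$ with $c_1$ independent of $\delta$. Moreover $t_e-t_0\le3\delta/\ep$.
\end{proposition}

\begin{proof}
(a) We have $r=\mu|s|^{k/2}$ and $W=(\mu^2/\ep)|s|^{k/2-1}$. Together with $\dot\sigma\ge\ep/2$, these give the statements on $r$ and $W$. They also give
\begin{equation}\label{eq:small}
\frac{\ep}{r^2}+\frac{\ep}{r|\sigma|}\le\frac CL\qquad\text{for } s\le-L .
\end{equation}
The ratio $q=\xi/r$ therefore satisfies $\dot q=r[aq^2-1+O(1/L)]$ for $-2\le q\le-1/2$. This interval is forward invariant for large $L$. It contains $q(t_0)$, by Proposition~\ref{prop:slow}. The bounds on $h_\xi$ and $h_\eta$ follow from \eqref{eq:h} when $\delta$ is small.

(b) While $s$ and $\xi/\mu$ are bounded, $z\to z_*$ and $\dot s=\mu(1+o(1))$. Thus $\xi/\mu$ satisfies the Riccati equation in \eqref{eq:ident} up to $o(1)$. By (a) and the Arzel\`a--Ascoli theorem, it has subsequential limits near $s=-\infty$. By Proposition~\ref{prop:inner}, each limit equals $X$. Continuous dependence extends the convergence to all $s<\Omega$.

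(c) As long as $s$ stays bounded, $|U|+\ep|b|\le C\mu^2$. Hence $h\ge\xi^2/2$ after $t_K$ if $K$ is large. It follows that $t_e-t_K\le C/(K\mu)$. During this time $s$ increases by at most $C/K$, so it does stay bounded. Letting $K\to\infty$ gives the last limit in (b). In this region $|h_\eta|\le C(\mu^3/\ep+\xi^2)$. With $dt=d\xi/h$, the integral in \eqref{eq:exit} is at most
\[
C\int_{K\mu/2}^{\delta_0}\left(\frac{\mu^3}{\xi^4}+\frac{\ep}{\xi^2}\right)d\xi\le CK^{-3}+C\ep/\mu .
\]

(d) Before $t_0$, the solution spends a time of order $1/\ep$ in the neighbourhood, with a lower bound independent of $\delta$. During that time $\zeta$ contracts. The last claim follows from $\dot\sigma\ge\ep/2$ and $\sigma(t_e)\to0$.
\end{proof}

The point $z(t_e)$ converges to a point of the jump orbit. After a further fixed time, at $t=t_a$, the solution has entered the neighbourhood of the landing branch in which Proposition~\ref{prop:slow} applies.

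\section{Tangent Space}\label{sec:tangent}

\subsection{Fast Subspace}

\begin{proposition}\label{prop:fast}
Along a regular passage, an admissible $E^f$ is the kernel of an adjoint solution $P$ with $PF=\ep(g^++o(1))$ and the following properties.

(a) For bounded $t-t_e$, $P=(O(\ep),I+O(\ep))$ in the coordinates $(x,y)$.

(b) Uniformly on compact subsets of $s<\Omega$, $P_\zeta=O(e^{-c/\mu})$ and
\begin{equation}\label{eq:Plimit}
\frac{\mu^2}{\ep}P_\xi\to\rho j,\qquad P_\eta\to I+(1-R)j\ell .
\end{equation}

(c) On $[t_0,t_L]$, $(\mu^2/\ep)\psi\le C\rho(-L)+o(1)$. On $[t_K,t_e]$, $(\mu^2/\ep)\psi\le CK^{-2}+o(1)$. Before $t_0$, and after $t_e$ at slow times bounded away from $\tau_+$, $\psi=O(\ep)$.

(d) $P(t_-)=Z\,(N(t_-)+O(\ep))$, where $Z$ and $Z^{-1}$ are bounded.
\end{proposition}

\begin{proof}
{\it Landing and jump.} By admissibility, there is a bounded $P(t_+)$ with kernel $E^f(t_+)$ and $P(t_+)G(t_+)=I$. Equation~\eqref{eq:prop} gives
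\[
P(t)=Y(t_+,t)N(t)+O(e^{-c(t_+-t)}),\qquad t\ge t_a .
\]
This proves $\psi=O(\ep)$ on the landing branch. Multiply $P$ by the constant matrix $Y(t_+,t_a)^{-1}$. Then $P(t_a)=N(t_a)+O(e^{-c/\ep})$. Since $NF=\dot\eta$, we obtain $PF=\ep(g^++o(1))$. The adjoint equations are
\[
\dot P_x=-P_xf_x-\ep P_yg_x,\qquad \dot P_y=-P_xf_y-\ep P_yg_y .
\]
Gronwall's inequality over a bounded time gives (a).

{\it Removal of $\zeta$.} At $t_e$, we have $P_\xi=O(\ep)$, $P_\zeta=O(\ep)$ and $P_\eta=I+O(\ep)$. The equation for $P_\zeta$ is closed, and $|P_\zeta|\le C\ep e^{-c(t_e-t)}$ on $[t_0,t_e]$. The pair $(P_\xi,P_\eta)$ satisfies \eqref{eq:adj} with a forcing $O(|P_\zeta||\zeta|)$. Let $(\ep A,Q)$ be the unforced solution with the same value at $t_e$. By Proposition~\ref{prop:traj}(d), the two differ by $O(e^{(C\delta-c_1)/\ep})$, which is exponentially small for small $\delta$. The constant in \eqref{eq:cons} satisfies $\mathbf c\to g^+$.

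{\it Exit region.} Equations \eqref{eq:closed} and \eqref{eq:exit}, with Gronwall's inequality, give
\begin{equation}\label{eq:QK}
|Q-I|\le CK^{-3}+o(1)\qquad\text{on }[t_K,t_e].
\end{equation}
Then \eqref{eq:cons} gives $|A|\le C/h\le C/(K\mu)^2$. This proves the bound in (c) on $[t_K,t_e]$.

{\it Inner region.} Put $B=\mu^2A$. On compact sets, $h_\xi/\mu\to2X$ and $\ep h_\eta/\mu^3\to V'\ell$. Hence \eqref{eq:adj} and \eqref{eq:cons} converge to
\begin{gather*}
B'=-2XB,\qquad Q'=-V'B\ell,\\
BX'+Qg^-=g^+ .
\end{gather*}
The pair $(B,Q)$ is bounded at every $s_K$, so it has subsequential limits on $s<\Omega$. By \eqref{eq:QK}, each limit satisfies $Q\to I$ as $s\to\Omega$. By \eqref{eq:ident}, each limit therefore has the form $B=\rho e$, $Q=I+(1-R)e\ell$, for a constant vector $e$. The conservation law reads $Re+g^-+(1-R)e=g^+$. Thus $e=j$, which proves (b).

{\it Entry region.} The determinant of the limit of $Q$ is $D$, which tends to $\kappa\neq0$ as $s\to-\infty$. So $Q(t_L)$ is invertible for large $L$, and
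\[
|p(t_L)|\le(\ep/\mu^2)\,(C\rho(-L)+o(1)).
\]
Choose $c_2$ small. While $|p|\le c_2\ep/\mu^2$, Proposition~\ref{prop:traj}(a) and \eqref{eq:p} give
\begin{equation}\label{eq:pback}
-\frac{d|p|}{dt}\le-\frac r4|p|+C\ep .
\end{equation}
Backward in time, $|p|$ thus stays below $\max(|p(t_L)|,4C\ep/\mu)$. For large $L$ this is less than $c_2\ep/\mu^2$, so \eqref{eq:pback} holds on all of $[t_0,t_L]$. Because $\psi\le C(|p|+\ep)$ there, the bound in (c) follows. Since $r$ is bounded below for $\sigma\le-\delta/2$, we also obtain $p(t_0)=O(\ep)$.

Multiply \eqref{eq:pback} by the nondecreasing function $W$ and integrate. This gives
\[
\int_{t_0}^{t_L}rW|p|\,dt\le4W(t_L)|p(t_L)|+C\int_{t_0}^{t_L}\ep W\,dt\le C .
\]
Since $\dot Q=Q(ph_\eta-\ep\hg_\eta)$ and $|h_\eta|\le CrW$, both $Q(t_0)$ and its inverse are bounded. Hence $P(t_0)=Q(t_0)(N(t_0)+O(\ep))$. Equations \eqref{eq:prop} and \eqref{eq:propN} carry this form back to $t_-$. This proves (d) and the rest of (c).
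\end{proof}

As $s$ goes from $\Omega$ to $-\infty$, the limit of $P_\eta$ moves from $I$ to the saltation matrix $I+j\ell$, whose determinant is $\kappa$.

\subsection{Slow Subspace}

\begin{proposition}\label{prop:slowsub}
Along a regular passage, an admissible $E^s$ has the following properties.

(a) On compact sets of slow times in $(\tau_-,0)$, it is $O(\ep)$-close to the graph $\delta x=-f_x^{-1}f_y\,\delta y$.

(b) Uniformly on compact subsets of $s<\Omega$, it is the graph
\begin{equation}\label{eq:Es}
\delta\xi=\frac{\mu^2}{\ep}\bigl(X'\ell+o(1)\bigr)\delta\eta,\qquad \delta\zeta=O(e^{-c/\ep})\,\delta\eta .
\end{equation}
In addition, $|h|\le C\ep W$ on $[t_0,t_L]$.

(c) For bounded $t-t_e$, it converges to a subspace that contains $(f,0)$ and whose projection on the slow variables is $\ker\ell$.
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{eq:prop}. As in Proposition~\ref{prop:traj}(d), the component $\delta\zeta$ of a unit vector of $E^s(t_0)$ is $O(e^{-c_1/\ep})$, after decreasing $c_1$ if necessary. On $[t_0,t_e]$, lengths change by factors of at most $e^{C\delta/\ep}$. Hence $\delta\zeta$ remains exponentially small relative to $(\delta\xi,\delta\eta)$, which evolves autonomously.

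At $t_0$, (a) gives $|M|\le CW$. By \eqref{eq:M},
\[
\frac{d|M|}{dt}\le-\frac r2|M|+CrW+C\ep\,(|M|^2+|M|).
\]
At $|M|=C_0W$, the last term is $o(rW)$, because $\ep W/r=\ep/|\sigma|\le\mu$ and $\ep/r\le\ep/\mu$. The right-hand side is then negative for a large fixed $C_0$. Since $W$ is nondecreasing, $|M|\le C_0W$ on $[t_0,t_L]$. The inclusion $F\in E^s$ gives $h=\ep M\hg$, and hence the bound on $h$.

Every subsequential limit $u$ of $\ep M/\mu^2$ is bounded near $s=-\infty$ and solves $u'=2Xu+V'\ell$. By Proposition~\ref{prop:inner}, $u=X'\ell$. This proves (b).

The normal covector $(\ep A,Q)$ of the hyperplane $\delta\xi=M\delta\eta$ solves \eqref{eq:adj}, now with a single row. It has $\mathbf c=0$, because $F\in E^s$. By (b), we may normalize it so that $Q(t_K)=\ell+o(1)$. Equations \eqref{eq:cons}, \eqref{eq:closed} and \eqref{eq:exit} give $Q(t_e)=\ell+O(K^{-3})+o(1)$ and $\ep A(t_e)=O(\ep)$. As $K$ is arbitrary, $E^s(t_e)$ tends to $\{\delta\zeta=0,\ \ell\,\delta\eta=0\}$. At $\ep=0$, the tangent flow preserves $\delta y$ and transports $(f,0)$. This proves (c).
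\end{proof}

\subsection{Identification with the CLV Subspaces}

Suppose that, for each small $\ep$, we are given complete trajectories cut into consecutive pieces $[t_i,t_{i+1}]$, $i\in\mathbb Z$. We call them {\it regular} if every sequence of pieces with $\ep\to0$ has a subsequence that, after a time shift, follows a regular or a quiet passage. This compactness condition does not require periodicity.

\begin{proposition}\label{prop:clv}
For small $\ep$, the tangent space along a regular trajectory has an invariant splitting $E^f\oplus E^s$ that is admissible on every piece. The Lyapunov exponents on $E^f$ are strictly smaller than those on $E^s$. Hence, wherever the Oseledets splitting exists, $E^f$ and $E^s$ are the fast and slow CLV subspaces.
\end{proposition}

\begin{proof}
Consider pieces that follow a regular passage. The kernel of $N(t_+)\Phi(t_+,t)$ is an admissible fast family. By Proposition~\ref{prop:fast}(d),
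\[
N(t_+)\Phi(t_+,t_-)=Z\,(N(t_-)+O(\ep)),
\]
with $Z^{\pm1}$ bounded. For every small $\tau'>0$, the propagator is bounded up to the slow time $-\tau'$. Therefore $\|\Phi(t_a,t_-)\|=O(e^{C\tau'/\ep})$. Apply \eqref{eq:prop} and \eqref{eq:propN} on $[t_a,t_+]$, and take $\tau'$ small. This gives
\[
\Phi(t_+,t_-)=G(t_+)\,Z\,N(t_-)+O(\ep).
\]
For a quiet passage, the same form is given by \eqref{eq:prop}.

At the junctions, use the coordinates $(\delta x+f_x^{-1}f_y\delta y,\ \delta y)$. The propagator of piece $i$ becomes
\[
\begin{pmatrix}\Phi_{11}&\Phi_{12}\\ \Phi_{21}&\Phi_{22}\end{pmatrix}
=\begin{pmatrix}0&0\\0&Z_i\end{pmatrix}+o(1).
\]
By regularity, the error and the bounds on $Z_i^{\pm1}$ are uniform in $i$. The forward and backward graph transforms are
\begin{align*}
S&\mapsto(\Phi_{11}S+\Phi_{12})(\Phi_{21}S+\Phi_{22})^{-1},\\
S&\mapsto(\Phi_{22}-S\Phi_{12})^{-1}(S\Phi_{11}-\Phi_{21}).
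\end{align*}
Both contract the unit ball into a ball of radius $o(1)$. Their unique invariant sequences in that ball define $E^s$ and $E^f$, which have the required transversality.

Over one piece, vectors of $E^f$ shrink by a factor $o(1)$, whereas vectors of $E^s$ change by a factor in $[1/C,C]$. This separates the exponents. A solution with a nonzero component in $E^f$ is unbounded backward in time. Since $F$ is bounded, $F\in E^s$.
\end{proof}

\section{Route to Critical Transitions}\label{sec:route}

\subsection{The Three Regimes}

\begin{theorem}\label{thm:main}
Let $m,n\ge1$, and let $E^f,E^s$ be admissible along a regular passage. In particular, they may be the CLV subspaces of regular trajectories. The following hold as $\ep\to0$.
\begin{enumerate}
\item {\bf Slow regime.} On compact sets of slow times in $(\tau_-,0)$, $\psi=O(\ep)$ and $\theta=\theta_0+O(\ep)$, where
\begin{equation}\label{eq:theta0}
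\tan\theta_0=1/\|f_x^{-1}f_y\| .
\end{equation}
The same holds in the interior of a quiet passage.

\item {\bf Transition regime.} Uniformly on compact subsets of $s<\Omega$, the time to the event is $(\Omega-s+o(1))/\mu$, and $E^s$ is given by \eqref{eq:Es}. The subspace $E^f$ is the sum of an $(m-1)$-plane exponentially close to $\{\delta\xi=0,\ \delta\eta=0\}$ and the line spanned by the vector with $\delta\zeta=0$ and
\begin{equation}\label{eq:uf}
\delta\xi=D+o(1),\qquad \delta\eta=-\frac{\ep}{\mu^2}\bigl(\rho j+o(1)\bigr).
\end{equation}
At a fold, on compact sets where $D\ne0$,
\begin{align}
\frac{\mu^2}{\ep}\,\psi&\to\frac{|w||j|\,\rho}{|D|},\qquad
\frac{\Delta}{\mu}\to\frac{(1-\kappa)\rho}{D},\label{eq:psiDelta}\\
\frac{\mu^2}{\ep}\,\theta&\to\frac{|\kappa|}{|\ell||v|\,X'|D|}.\label{eq:thetainner}
\end{align}

\item {\bf Critical regime.} For bounded $t-t_e$, $\psi=O(\ep)$ and
\begin{equation}\label{eq:thetajump}
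\theta=\ep\left(\frac{|\kappa|}{|\ell|\,|f|}+o(1)\right).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Propositions~\ref{prop:slow}, \ref{prop:fast}(c) and~\ref{prop:slowsub}(a).

For part 2, let $Q_0=I+(1-R)j\ell$. Then $\det Q_0=D$, $Q_0j=Dj$ and $\operatorname{adj}(Q_0)j=j$. The matrix $(\rho j,Q_0)$ has rank $n$. Indeed, if $D=0$, the range of $Q_0$ is $\ker\ell$, while $\ell j=\kappa-1\ne0$. The kernel of $(P_\xi,P_\eta)$ is thus spanned by $(\det P_\eta,-\operatorname{adj}(P_\eta)P_\xi)$, which is \eqref{eq:uf}. The remaining $m-1$ directions follow from $P_\zeta=O(e^{-c/\mu})$.

At a fold, $\ep/\mu^2=\mu/\gamma^3\to0$. Where $D\neq0$, $E^f$ is the graph $\delta y=\tilde p\,\delta x$, with
\[
\tilde p=-\frac{\ep}{\mu^2}\left(\frac{\rho}{D}\,jw+o(1)\right).
\]
We have $\tan\psi=\|\tilde p\|$ and $\Delta=\tr(f_y\tilde p)+O(\|\tilde p\|^2+\ep)$. With $wf_y=\gamma^3\ell$, these give \eqref{eq:psiDelta}.

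Take the vector of $E^s$ with $\delta\eta=e$ and $|e|=1$. Its length is $(\mu^2/\ep)(X'|v||\ell e|+o(1))$. Its distance to $E^f$ is
\[
|(I-pM)e|+o(1)=|(I+(R/D)j\ell)e|+o(1).
\]
The matrix $I+(R/D)j\ell$ is invertible. It maps the hyperplane $\ell e=1$ onto the hyperplane $\ell e=\kappa/D$, which lies at distance $|\kappa|/(|D||\ell|)$ from the origin. Minimizing the ratio of distance to length gives \eqref{eq:thetainner}.

For part 3, Proposition~\ref{prop:fast}(a) shows that the distance from a vector $e$ to $E^f$ is $|Pe|(1+O(\ep))$. By Proposition~\ref{prop:slowsub}(c), $E^s$ has a convergent basis $F,e_1,\dots,e_{n-1}$ in which the $Pe_i$ tend to a basis of $\ker\ell$. Also $PF=\ep(g^++o(1))$, and $g^+\notin\ker\ell$. A unit vector of $E^s$ that minimizes $|Pe|$ therefore has coefficients $O(\ep)$ on the $e_i$, and a coefficient $\pm1/|f|+o(1)$ on $F$. Hence $\sin\theta=\ep(\operatorname{dist}(g^+,\ker\ell)/|f|+o(1))$, which is \eqref{eq:thetajump}.
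\end{proof}

At a transcritical point, $\ep/\mu^2=\gamma^{-2}$. Equations \eqref{eq:Es} and \eqref{eq:uf} then describe motions of order one, over times of order $\ep^{-1/2}$. At a fold, the outcome depends on the sign of $\kappa$.

\subsection{Scope of the CLV Precursors}

\begin{corollary}\label{cor:fold}
Consider a regular fold, at slow times bounded away from $\tau_+$.

(a) If $\kappa>0$, then $\psi$ and $\Delta$ are $O(\ep^{1/3})$ throughout. Precursor~2 misses the event for every fixed threshold and all small $\ep$.

(b) If $\kappa<0$, let $s_\kappa$ be the unique solution of
\begin{equation}\label{eq:skappa}
R(s_\kappa)=\frac{|\kappa|}{1+|\kappa|}.
\end{equation}
Then $E^f$ makes a half turn at $s=s_\kappa+o(1)$, during which $\psi$ reaches $\pi/2$, and
\begin{equation}
\max|\Delta|\to\Delta_*=\frac{\gamma^3|1-\kappa|}{2|w||j|}.
\end{equation}
For every threshold in $(0,\Delta_*)$, the forewarning time of Precursor~2 is $(\Omega-s_\kappa+o(1))\,\gamma^{-1}\ep^{-1/3}$.
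\end{corollary}

\begin{proof}
The function $D$ moves monotonically from $\kappa$ to $1$. If $\kappa>0$, it is bounded away from zero, and (a) follows from \eqref{eq:psiDelta} and Proposition~\ref{prop:fast}(c).

If $\kappa<0$, the only zero of $D$ is $s_\kappa$. The same estimates give $\psi\to0$ outside any neighbourhood of $s_\kappa$. Across this neighbourhood, $\det P_y=D+o(1)$ changes sign. At some time, therefore, $E^f$ contains a nonzero vector $(0,\delta y)$, and $\psi=\pi/2$.

In \eqref{eq:uf}, $\delta\xi$ passes from a negative to a positive value of order one, while $\delta\eta$ is small and asymptotically parallel to $-j$. The limit positions of $E^f$ are thus exactly the sums of $\ker w\times\{0\}$ with the lines spanned by
\[
e_\vartheta=\left(\cos\vartheta\,\frac{w^T}{|w|},\ \sin\vartheta\,\frac{j}{|j|}\right),\qquad 0\le\vartheta<\pi .
\]
At $z_*$, $\ker w$ is invariant under $f_x$ and carries its whole trace. Hence $\Delta$ tends to
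\[
e_\vartheta^TJe_\vartheta=\frac{\gamma^3(\kappa-1)}{|w||j|}\sin\vartheta\cos\vartheta .
\]
Its largest modulus is $\Delta_*$. The forewarning time follows from Proposition~\ref{prop:traj}(b).
\end{proof}

Shrinking the threshold in proportion to $\mu$ does not give a universal remedy. By \eqref{eq:psiDelta}, the limiting size of $\Delta/\mu$ tends to zero as $\kappa\to1$. If $g$ does not depend on $x$, as for a slowly forced system, then $E_0$ is invariant, the fast CLV subspace equals $E_0$, and $\Delta$ vanishes identically.

\begin{corollary}\label{cor:future}
For every regular fold, there is a second smooth system with the same solutions from an earlier slow time up to $t_e$, and the same vector field near them, in which $\kappa$ has the opposite sign. Consequently, no rule based only on this part of the trajectory and on the nearby vector field can reproduce the alarms of Precursor~2, or approximate $E^f$ with uniformly vanishing error, in both systems.
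\end{corollary}

\begin{proof}
Shorten the incoming orbit, if necessary, so that it avoids $(x_+,y_*)$. Let $\chi$ be a bump function equal to $1$ at that point and supported close to it. Replace $g$ by $g-2\kappa\chi g^-$. Nothing changes up to $t_e$, and the landing point remains attracting. The new passage, shortened after the jump if necessary, is regular with $\kappa$ replaced by $-\kappa$. By Corollary~\ref{cor:fold}, $\psi\to0$ in one system, whereas $\psi$ reaches $\pi/2$ before $t_e$ in the other.
\end{proof}

It is known that CLVs depend on the future \cite{Sharafi}. Corollary~\ref{cor:future} shows that, at a fold, the decoupling signal itself is determined by the outcome of the event. It can be obtained by integrating a known model through the jump, or from earlier jumps, but not from the approach alone.

Precursor~1 behaves differently. Since $wf_y\ne0$ at a fold, $\theta_0\to0$ as the fold is approached. Any fixed threshold is therefore already crossed in the slow regime, where \eqref{eq:theta0} depends only on the local Jacobian. The same threshold gives a false alarm on every quiet passage along which $\theta_0$ dips below it, such as a sufficiently close approach to a fold followed by a retreat.

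\subsection{A Causal Precursor}

The same estimates give a guarantee for a dimensionless form of critical slowing down \cite{Scheffer,Kuehn}. Let
\[
T(z)=-\tr f_x^{-1}
\]
be the sum of the fast relaxation times. Fix $\alpha>0$, and raise an alarm at the first time in a passage at which $\dot T=\nabla T\cdot F\ge\alpha$. This test needs only the present state and derivatives of the vector field there.

\begin{proposition}\label{prop:causal}
On regular trajectories, for small $\ep$, quiet passages produce no alarm. Every regular passage produces an alarm before the event, at $s=s_\alpha+o(1)$. Here $s_\alpha$ is the unique solution of $X'=2\alpha X^2$ with $X<0$. At the alarm,
\begin{equation}\label{eq:tte}
t_e-t=\bigl[\,2(\Omega-s_\alpha)|X(s_\alpha)|+o(1)\bigr]\,T .
\end{equation}
\end{proposition}

\begin{proof}
On a quiet passage, and before $t_0$ on a regular one, $T$ is smooth and $E^s$ is uniformly transversal to $E_0$. As $F\in E^s$, we have $F=O(\ep)$, and so $\dot T=O(\ep)$.

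Near $z_*$, let $\nu$ be the simple eigenvalue of $f_x$ that vanishes at $z_*$. Then $T+1/\nu$ is smooth, so $\dot T=\dot\nu/\nu^2+O(|F|)$. Jacobians in different coordinates are conjugate up to $O(|F|)$. Therefore
\begin{equation}\label{eq:nu}
\nu=h_\xi+O(|h|+|\zeta|+\ep).
\end{equation}
On $[t_0,t_L]$, this gives $|\nu|\ge r/4$, and Proposition~\ref{prop:slowsub}(b) gives $|F|\le C\ep(1+W)$. By \eqref{eq:small}, $|\dot T|\le C/L$, which is less than $\alpha$ for large $L$.

Equations \eqref{eq:h} and \eqref{eq:nu} show that $\nu_\xi=2$ at $z_*$, and that $\nu_\eta=0$ there if $k=2$. If $k=1$, the contribution of $\nu_\eta$ to $\dot\nu$ is $O(\ep)=o(\mu^2)$. In the inner region, therefore, $\nu/\mu\to2X$ and $\dot\nu/\mu^2\to2X'$. Where $X<0$, we obtain
\[
\mu T\to\frac{1}{2|X|},\qquad \dot T\to\frac{X'}{2X^2}.
\]
By Proposition~\ref{prop:inner}, the last function increases strictly on $\{X<0\}$. It starts from $0$, because $X^2\sim-V$, and it tends to $+\infty$. This locates the alarm. Proposition~\ref{prop:traj}(b) then gives \eqref{eq:tte}.
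\end{proof}

By the compactness in the definition of regular trajectories, precision and recall are exactly one for all small $\ep$, whatever the sign of $\kappa$. At a fold, the coefficient in \eqref{eq:tte} depends only on $\alpha$, so neither $\ep$ nor the normal form needs to be known. Since $s_\alpha\to-\infty$ as $\alpha\to0$, this alarm precedes that of Corollary~\ref{cor:fold}(b) when $\alpha$ is small.

\subsection{Analytical Examples}

{\it Van der Pol oscillator.} Let $f=y+x-x^3/3$ and $g=-x$. The limit cycle, cut in the middle of its slow branches, is regular \cite{MR}. At the fold $(-1,2/3)$, we have $\xi=x+1$ and $\gamma=v=w=\ell=1$. The jump lands at $x_+=2$, so $\kappa=-2$ and $D=3R-2$. The fast CLV makes its half turn where
\begin{equation}
\Ai'(-s)^2+s\Ai(-s)^2=\tfrac23\Ai'(-\Omega)^2 .
\end{equation}
During the turn, $\max|\Delta|\to1/2$. During the jump, $\theta\sim2\ep/|f|$.

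The eigenvalues of $J$ are complex only for $|f_x|<2\ep^{1/2}$. This window shrinks, on the scale of $s$, to the zero $s_0\approx1.0188$ of $X$. The tabulated values $\Ai(-s_0)\approx0.5357$ and $\Ai'(-\Omega)\approx0.7012$ \cite{DLMF} give $R(s_0)\approx0.595<2/3$. Hence $s_\kappa>s_0$. For small $\ep$, the half turn occurs {\it after} the eigenvalues have become real again, and positive. The width of the complex window is of order $\ep^{1/6}$ in $s$, so it separates from the turn only slowly as $\ep$ decreases.

{\it Rotation and complex eigenvalues.} Keep the same $f$ and take $g=1+\alpha_1\xi+\alpha_2\xi^2$. The discriminant of $J$ is $f_x^2+4\ep g_x$, and $\kappa=1+3\alpha_1+9\alpha_2$. For $(\alpha_1,\alpha_2)=(-1,1)$, the eigenvalues become complex near the fold, but $\kappa=7$ and there is no turn. For $(\alpha_1,\alpha_2)=(1,-1)$, they stay real near the fold, but $\kappa=-5$ and the turn occurs. Complex eigenvalues are thus neither sufficient nor necessary for the rotation.

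{\it Bistable R\"ossler system.} In our notation, this test case of \cite{CM} has
\begin{align*}
f&=(1-x^2)(y_1-1+x)-\ep x,\\
g&=(-y_2-a_0x,\ y_1+b_0y_2).
\end{align*}
The branch $x=-1$ loses stability at $y_1=2$, which is crossed with speed $\omega=a_0-y_2>0$. To first order, $\xi=2(x+1)+y_1-2$. To leading order, $\dot\xi=\xi^2-(y_1-2)^2+\ep(2+\omega)$. The transition is transcritical and lands at $x_+=1$, with
\[
\gamma^2=\omega,\qquad \beta=1+2/\omega,\qquad \kappa=1-2a_0/\omega .
\]
Assume $\kappa\ne0$, and put $\varrho=(1-\kappa)\rho$. By \eqref{eq:uf}, the fast CLV tends to the direction $(\delta x,\delta y_1,\delta y_2)=(D-\varrho,2\varrho,0)$. By \eqref{eq:Es}, the slow plane tends to $2\delta x=(X'-1)\delta y_1$. Therefore
\begin{equation}
\sin\theta\to\frac{2|\kappa|}{\sqrt{4+(X'-1)^2}\,\sqrt{(D-\varrho)^2+4\varrho^2}} .
\end{equation}
This profile tends to $1$ as $s\to-\infty$ and to $0$ as $s\to\Omega$. It describes, in the limit $\ep\to0$, the collapse of the angle reported in \cite{CM}, and sets its time scale at $(\omega\ep)^{-1/2}$.

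\section{Conclusions}\label{sec:conclusions}

We obtained the limits of the fast and slow CLV subspaces through regular fold and transcritical transitions, in any finite dimension. The result turns the cascade of \cite{CM} into a theorem with explicit profiles, angles and forewarning times. It also corrects the proposed mechanism. At a fold, the fast subspace turns away from the fast eigenspace by an angle of order one exactly when the coming jump reverses the slow drift. The decoupling precursor therefore misses the folds with $\kappa>0$, and at the others its signal is set by the landing point. The growth rate of the relaxation time detects every regular transition from the present state, without false alarms.

These statements are asymptotic in $\ep$, and we have not estimated the rates of the $o(1)$ terms. They do not contradict scores obtained at a finite $\ep$ with thresholds chosen for a given system. For $m>1$, they concern the fast subspace as a whole and not the individual CLVs within it. Hopf transitions, canards, grazing ($\kappa=0$), simultaneous losses of stability and noise are not covered.

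\end{document}
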